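# Watson's identity from one Durfee dissection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Watson's two-variable form of the Rogers–Ramanujan identities by sorting the partitions with at most $n$ parts into $n+1$ classes and then replacing $q$ by $1/q$. The proof needs no functional equation, no telescoping certificate and no cancellation between terms. A second version is an involution that moves a single integer. We also give a short proof of the exact bijection theorem from which Chen, Hou and Sun derived the identity.

## 1. Introduction

Write $(z)_r=\prod_{i=0}^{r-1}(1-zq^i)$ for $0\le r\le\infty$.

**Theorem 1 (Watson's identity, or the Rogers–Selberg identity).** As formal power series in $a$ and $q$,

$$
\sum_{k\ge0}(-1)^k\,\frac{(1-aq^{2k})\,a^{2k}q^{k(5k-1)/2}}{(q)_k\,(aq^k)_\infty}
=\sum_{n\ge0}\frac{a^nq^{n^2}}{(q)_n}. \tag{1}
$$

The cases $a=1$ and $a=q$ give the Rogers–Ramanujan identities.

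### Known proofs

**Functional equation.** Rogers and Ramanujan [13] and Selberg [15] show that the left side satisfies $f(a)=f(aq)+aqf(aq^2)$, and then solve this equation; see also [1, Chapter 7]. The equation comes from splitting the terms and regrouping them, twice. The regrouping can be compressed into one certificate found by the $q$-Zeilberger algorithm ([8] and [9, §3]). These are the simplest earlier proofs of (1) that I know.

**Transformations.** Watson [17] obtains (1) as a limit of his ${}_8\phi_7$ transformation. It also follows by applying Bailey's lemma [4] to a suitable Bailey pair.

**Combinatorial arguments.** Chen, Hou and Sun [9] construct a four-case bijection on triples of partitions. It telescopes to a recurrence for the coefficient of $a^n$, which they solve. Andrews [2] had earlier given a sieve proof of the Rogers–Ramanujan identities.

The proofs of Bressoud [6], Paule [12], Boulet and Pak [5], and Rosengren [14] are aimed at the Rogers–Ramanujan identities themselves, that is, at $a=1$ or $a=q$.

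### What is new

The theorem is classical, and the contribution is its proof.

1. Section 2 proves Theorem 1 for general $a$. After $q\mapsto1/q$ and multiplication by one common signed power of $q$, the terms in the coefficient of $a^n$ count disjoint classes of partitions. Together these classes make up all partitions with at most $n$ parts.
2. Section 3 turns this into a sign-reversing involution whose fixed points give the right side of (1) directly.

I have not found either argument in the literature. The first is simpler than the earlier proofs in a concrete sense: no auxiliary series, certificate or Bailey pair has to be supplied, and no recurrence for (1) is derived or solved. Its only step beyond bookkeeping is to ask when a monotone inequality first holds.

Neither argument needs the bijection theorem [9, Theorem 2.1]. So that this statement is covered in full too, Section 4 proves it without case analysis.

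The tools are old. Dissections by generalized Durfee rectangles appear, for example, in Gessel [10]. The substitution $q\mapsto1/q$ is familiar from Stanley's reciprocity theorems [16] and from Andrews' duality for identities of Rogers–Ramanujan type [3]. Moving a smallest part between a set and a multiset is the idea of Vahlen's involution; see [11].

### Two textbook facts

Generating functions count sequences by the sum of their entries. We use only the following facts [1, Chapters 2 and 3].

**(A)** Weakly decreasing sequences of $k$ integers in $[0,m]$ have generating function $\dfrac{(q)_{m+k}}{(q)_k(q)_m}$.

**(B)** Weakly decreasing sequences of $r$ nonnegative integers have generating function $1/(q)_r$. Equivalently, $1/(z)_\infty=\sum_{r\ge0}z^r/(q)_r$.

For (A), both the count and the formula equal $1$ when $km=0$, and both satisfy $G(k,m)=G(k-1,m)+q^kG(k,m-1)$. For the count, split according to whether the last entry is $0$. Letting $m\to\infty$ gives (B).

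## 2. Proof of Theorem 1

Both sides of (1) equal $1$ at $a=0$. Fix $n\ge1$, and for $0\le j\le n$ write

$$
k=\lfloor j/2\rfloor,\qquad l=\lceil j/2\rceil,\qquad m=n-j,\qquad\text{so that}\quad k+l+m=n .
$$

**Step 1: take the coefficient of $a^n$.** The signed numerator of the $k$-th term of (1) is the sum of the two monomials $(-1)^l a^jq^{kj+\binom l2}$ with $j=2k$ and $j=2k+1$. By (B), the coefficient of $a^m$ in $1/(aq^k)_\infty$ is $q^{km}/(q)_m$. So we must prove

$$
\sum_{j=0}^n\frac{(-1)^l\,q^{kn+\binom l2}}{(q)_k(q)_m}=\frac{q^{n^2}}{(q)_n}. \tag{2}
$$

**Step 2: sort partitions.** Given integers $\lambda_1\ge\dots\ge\lambda_n\ge0$, consider the inequality

$$
\lambda_{n-\lfloor j/2\rfloor}\ \ge\ n-j .
$$

It holds for $j=n$. As $j$ grows, the left side weakly increases and the right side decreases. Put $\lambda$ in class $j$ if the inequality first holds at $j$, that is, if it holds at $j$ and either $j=0$ or it fails at $j-1$.

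For $j=2k$ this says $\lambda_{n-k}\ge m\ge\lambda_{n-k+1}$, where $\lambda_{n+1}=0$. For $j=2k+1$ it says $\lambda_{n-k}=m$. In both cases it says:

> The first $m+k$ entries are at least $m$, the last $k$ entries are at most $m$, and the entry between them, if there is one, equals $m$.

Subtract $m$ from each of the first $n-k$ entries. By (B) and (A), class $j$ has generating function

$$
q^{m(n-k)}\cdot\frac1{(q)_{m+k}}\cdot\frac{(q)_{m+k}}{(q)_k(q)_m}.
$$

Adding the classes gives

$$
\sum_{j=0}^n\frac{q^{m(l+m)}}{(q)_k(q)_m}=\frac1{(q)_n}. \tag{3}
$$

**Step 3: replace $q$ by $1/q$.** This is allowed because the sum is finite, so (3) is an identity of rational functions. The substitution multiplies each $1/(q)_r$ by $(-1)^rq^{\binom{r+1}2}$. Now multiply both sides by $(-1)^nq^{\binom n2}$.

The right side becomes $q^{n^2}/(q)_n$. The $j$-th term on the left gets the sign $(-1)^{n+k+m}=(-1)^l$ and the exponent

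$$
\binom n2+\binom{k+1}2+\binom{m+1}2-m(l+m)=kn+\binom l2,
$$

because $\binom n2=\binom k2+\binom l2+\binom m2+kl+km+lm$. This is (2). $\qquad\blacksquare$

**Example.** For $n=3$ the four classes are

$$
\lambda_3\ge3,\qquad \lambda_3=2,\qquad \lambda_2\ge1\ge\lambda_3,\qquad \lambda_2=0 .
$$

Identities (3) and (2) read

$$
\frac{q^9}{(q)_3}+\frac{q^6}{(q)_2}+\frac{q^2}{(1-q)^2}+\frac1{1-q}=\frac1{(q)_3},
$$

$$
\frac1{(q)_3}-\frac1{(q)_2}-\frac{q^3}{(1-q)^2}+\frac{q^4}{1-q}=\frac{q^9}{(q)_3}.
$$

## 3. A proof by involution

The aim of [9] is to exhibit the cancellation in (1) combinatorially. The following argument does this, and it replaces Steps 2 and 3.

Fix $n\ge1$. For $0\le k\le n/2$, let $A_k$ be the set of pairs $(S,M)$ in which

- $S$ is a set of $n-k$ integers greater than $2k$;
- $M$ is a multiset of $k$ integers in $[2k,n]$.

Give such a pair the sign $(-1)^k$ and the weight $q^{\sum S+\sum M-\binom{n+1}2}$. Put

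$$
s=\min S,\qquad t=\min(M\cup\{n\}).
$$

Let $B_k\subseteq A_k$ consist of the pairs with $s=2k+1\le t$, and let $C_k=A_k\setminus B_k$.

To count these sets, subtract $2k$ from each element of $M$ and $2k+i$ from the $i$-th smallest element of $S$. The total subtracted is $\binom{n+1}2+kn+\binom k2$. What remains is a multiset of $n-k$ nonnegative integers and a multiset of $k$ integers in $[0,n-2k]$.

If $n=2k$, then $B_k$ is empty. Otherwise a pair lies in $B_k$ exactly when the first multiset contains $0$ and the second does not. By (A) and (B), the total weights of $A_k$ and (for $n>2k$) of $B_k$ are therefore

$$
\frac{q^{kn+\binom k2}}{(q)_k(q)_{n-2k}}
\qquad\text{and}\qquad
\frac{q^{kn+\binom{k+1}2}}{(q)_k(q)_{n-2k-1}} .
$$

These are the unsigned terms $j=2k$ and $j=2k+1$ of (2). So the signed weight of $C_k$ is the coefficient of $a^n$ in the $k$-th term of (1).

**Theorem 2.** The following rule is a weight-preserving involution on $\bigcup_kC_k$:

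> If $s\le t$, move $s$ from $S$ to $M$. If $s>t$ and $M$ is nonempty, move one copy of $t$ from $M$ to $S$.

Its fixed points are the pairs $(S,\varnothing)$ with $\min S>n$, and it reverses the sign of every other pair.

*Proof.* Let $(S,M)\in C_k$, and use primes for the result of the move.

Suppose $s\le t$. The pair is not in $B_k$, so $2k+2\le s\le n$. Hence $(S',M')\in A_{k+1}$, with $s'>t'=s$. This pair lies in $C_{k+1}$, and the rule moves $s$ back.

Suppose $s>t$ and $k\ge1$. Then $t\in M$, $t\notin S$ and $t\ge2k$. Hence $(S',M')\in A_{k-1}$, with $2k\le s'=t\le t'$. Since $s'\ne2k-1$, this pair lies in $C_{k-1}$, and the rule moves $t$ back.

Both moves keep the weight and change $k$ by one. The remaining pairs have $k=0$ and $s>t=n$. $\qquad\blacksquare$

By (B), the fixed points have total weight $q^{n^2}/(q)_n$, which proves (1) again. Explicitly, if $S=\{s_1<\dots<s_n\}$ is fixed, the numbers $s_i-n+i-1$ form a partition of the same weight into $n$ positive parts differing by at least $2$. Every such partition arises exactly once.

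## 4. The Chen–Hou–Sun bijection theorem

Let $P_{n,k}$ be the set of triples $(\tau,\lambda,\mu)$ of partitions into positive parts such that

- $\tau=(k^{2k},k-1,\dots,1)$, so that $|\tau|=k(5k-1)/2$;
- $\lambda$ has $n-2k$ parts, each at least $k$ and different from $2k$;
- $\mu$ has parts at most $k$.

Write $m_k$ for the multiplicity of the part $k$. For $k\ge1$, let $H_{n,k}\subseteq P_{n,k}$ be defined by $m_k(\lambda)+2>m_k(\mu)$. As in [9], $H_{n,0}=\varnothing$. The size of a triple is $|\tau|+|\lambda|+|\mu|$, and pairing a triple with an integer adds that integer to its size.

**Theorem 3** ([9, Theorem 2.1]). For $n\ge1$ and $k\ge0$ there is a size-preserving bijection

$$
P_{n,k}\longrightarrow
(\{n\}\times P_{n,k})\ \sqcup\ (\{2n-1\}\times P_{n-1,k})\ \sqcup\ H_{n,k}\ \sqcup\ H_{n,k+1}.
$$

*Proof.* Let $p_k(a)$ and $h_k(a)$ be the sums of $a^nq^{\mathrm{size}}$ over $\bigcup_nP_{n,k}$ and $\bigcup_nH_{n,k}$. Each set has finitely many elements of each size, so it suffices to prove

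$$
p_k(a)-h_k(a)=p_k(aq)+aq\,p_k(aq^2)+h_{k+1}(a). \tag{4}
$$

Put $x=q^k$ and $c_k(a)=a^{2k}q^{k(5k-1)/2}/\big((q)_k(aq^k)_\infty\big)$. Then $p_k(a)=(1-ax^2)\,c_k(a)$.

For $k\ge1$, the multiplicities $i=m_k(\lambda)$ and $j=m_k(\mu)$ contribute the factor $1/\big((1-ax)(1-x)\big)$ to $p_k$. In $h_k$ this factor is replaced by

$$
\sum_{i\ge0}\ \sum_{j=0}^{i+1}(ax)^ix^j=\frac{1+x-ax^2}{(1-ax)(1-ax^2)} .
$$

Thus $h_k(a)=(1-x)(1+x-ax^2)\,c_k(a)$, and this also holds for $k=0$. So the left side of (4) is $x^2(1-ax)\,c_k(a)=c_k(aq)$.

Put $u=aq^{2k+1}$ and $v=(1-aq^{k+1})(1-aq^{2k+2})$. After division by $c_k(aq)$, the three terms on the right of (4) are

$$
1-u,\qquad uv,\qquad u(1-v).
$$

Their sum is $1$. $\qquad\blacksquare$

Identity (4) is the certificate relation of [9, §3], and I claim no novelty for it. The count of $h_k$ shows that it already implies Theorem 3. The resulting bijection is obtained by counting; the explicit combinatorial replacement for the construction in [9] is Theorem 2.

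## 5. Remarks

**Analytic form.** For $|q|<1$ and $|a|<1$, the power series expansions in (1) converge absolutely. After cancelling $1-aq^{2k}$ against the denominator, analytic continuation gives (1) for $|q|<1$ and every $a$ with $(aq)_\infty\ne0$.

**The Rogers–Ramanujan identities.** At $a=1$ and $a=q$, identity (1) becomes

$$
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}=\frac1{(q)_\infty}\sum_{k\in\mathbb Z}(-1)^kq^{k(5k-1)/2},
\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q)_n}=\frac1{(q)_\infty}\sum_{k\in\mathbb Z}(-1)^kq^{k(5k+3)/2}.
$$

Jacobi's triple product identity [1, Theorem 2.8] states that

$$
\sum_{k\in\mathbb Z}(-z)^kQ^{k(k-1)/2}=\prod_{i\ge0}(1-zQ^i)(1-Q^{i+1}/z)(1-Q^{i+1}).
$$

With $Q=q^5$ and $z=q^2$ or $z=q^4$, it turns the two right sides into

$$
\prod_{i\ge0}\frac1{(1-q^{5i+1})(1-q^{5i+4})}
\qquad\text{and}\qquad
\prod_{i\ge0}\frac1{(1-q^{5i+2})(1-q^{5i+3})}.
$$

**The quintuple product.** Multiplying (3) by $x^n$ and summing over $n\ge0$ gives, by (B),

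$$
\sum_{m\ge0}\frac{(1+xq^m)\,x^mq^{m^2}}{(q)_m\,(x^2q^m)_\infty}=\frac1{(x)_\infty}.
$$

This is a limiting case of the finite quintuple product identity of Chen, Chu and Gu [7], which they deduce from the $q$-Dixon sum. So (3), as a formula, is equivalent to a known identity. Section 2 shows that this identity is a Durfee dissection, and that Watson's identity is its coefficientwise dual under $q\mapsto1/q$.

## References

1. G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.
2. G. E. Andrews, Partially ordered sets and the Rogers–Ramanujan identities, *Aequationes Math.* 12 (1975), 94–107.
3. G. E. Andrews, The hard-hexagon model and Rogers–Ramanujan type identities, *Proc. Natl. Acad. Sci. USA* 78 (1981), 5290–5292.
4. W. N. Bailey, Identities of the Rogers–Ramanujan type, *Proc. London Math. Soc.* (2) 50 (1949), 1–10.
5. C. Boulet and I. Pak, A combinatorial proof of the Rogers–Ramanujan and Schur identities, *J. Combin. Theory Ser. A* 113 (2006); arXiv:math/0411072.
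6. D. M. Bressoud, An easy proof of the Rogers–Ramanujan identities, *J. Number Theory* 16 (1983), 235–241.
7. W. Y. C. Chen, W. Chu and N. S. S. Gu, Finite form of the quintuple product identity, *J. Combin. Theory Ser. A* 113 (2006); arXiv:math/0504277.
8. W. Y. C. Chen, Q.-H. Hou and Y.-P. Mu, Non-terminating basic hypergeometric series and the $q$-Zeilberger algorithm, *Proc. Edinb. Math. Soc.* 51 (2008), 609–633.
9. W. Y. C. Chen, Q.-H. Hou and L. H. Sun, The method of combinatorial telescoping, *J. Combin. Theory Ser. A* 118 (2011); arXiv:1001.0312.
10. I. M. Gessel, Some generalized Durfee square identities, *Discrete Math.* 49 (1984), 41–44.
11. I. Pak, Partition bijections, a survey, *Ramanujan J.* 12 (2006), 5–75.
12. P. Paule, Short and easy computer proofs of the Rogers–Ramanujan identities and of identities of similar type, *Electron. J. Combin.* 1 (1994), R10.
13. L. J. Rogers and S. Ramanujan, Proof of certain identities in combinatory analysis, *Proc. Cambridge Philos. Soc.* 19 (1919), 211–216.
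14. H. Rosengren, A new (but very nearly old) proof of the Rogers–Ramanujan identities, *SIGMA* 20 (2024), 059.
15. A. Selberg, Über einige arithmetische Identitäten, *Avh. Norske Vid.-Akad. Oslo I* (1936), no. 8.
16. R. P. Stanley, Combinatorial reciprocity theorems, *Adv. Math.* 14 (1974), 194–253.
17. G. N. Watson, A new proof of the Rogers–Ramanujan identities, *J. London Math. Soc.* 4 (1929), 4–9.
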